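# Tao's bilinear block estimates by the method of rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Tao's dyadic block estimates for the KdV, Schrödinger and wave equations. One lemma, proved by polar coordinates and one application of Cauchy–Schwarz, reduces the resonant cases to dimension one. It replaces the angular decompositions, the separation of coarse and fine scales, and the induction on scales in the original proof. It also removes the $\varepsilon$-loss from the Schrödinger estimates in every dimension, as Tao conjectured. We prove matching lower bounds in all cases.

## 1. Statement and background

For an abelian group $G$ with Haar measure, let $\Gamma(G)=\{z\in G^3:z_1+z_2+z_3=0\}$, with measure $dz_i\,dz_j$ for any $i\ne j$. For $X\subset\Gamma(G)$, let $\|X\|$ be the best constant in
$$
\int_X f_1(z_1)f_2(z_2)f_3(z_3)\le \|X\|\,\|f_1\|_2\|f_2\|_2\|f_3\|_2,\qquad f_j\ge0 .
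$$
This is the norm $\|\chi_X\|_{[3;G]}$ of Tao [T].

Take $G=Z\times\mathbb R$, with points $(\xi,\tau)$, and one of the following triples of dispersion relations.

- **KdV:** $Z=\mathbb R$ or $\mathbb Z$, and $h_1=h_2=h_3=\xi^3$.
- **Schrödinger:** $Z=\mathbb R^d$ with $d\ge1$, $h_1=h_2=|\xi|^2$ and $h_3=\pm|\xi|^2$.
- **Wave:** $Z=\mathbb R^d$ with $d\ge2$, $h_1=h_2=|\xi|$ and $h_3=-|\xi|$.

Put $\lambda_j=\tau_j-h_j(\xi_j)$ and $h(\xi)=\sum_jh_j(\xi_j)$, so that
$$
\lambda_1+\lambda_2+\lambda_3+h=0. \tag{1}
$$
Given $N_j,L_j,H>0$, the *dyadic block* $X$ is defined by
$$
E=\{\xi\in\Gamma(Z):|\xi_j|\sim N_j,\ |h(\xi)|\sim H\},\qquad
X=\{(\xi,\tau):\xi\in E,\ |\lambda_j|\sim L_j\}.
$$
In the wave case $X$ also carries the condition $\tau_1,\tau_2\ge0$, as in [T].

In this definition $\sim$ means equality up to a fixed factor $C_0$. All other implicit constants depend only on $C_0$ and $d$. We write $a\ll b$ if $a/b$ is below a sufficiently small constant. In a dichotomy "$a\ll b$ or $a\sim b$", the second alternative is the failure of the first.

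Write $L_{\min}\le L_{\rm med}\le L_{\max}$ for the ordered $L_j$, and set
$$
N=\max_jN_j,\qquad n=\min_jN_j,\qquad K=\min(H,L_{\rm med}).
$$
Choose indices $\{k,l,m\}=\{1,2,3\}$ with $L_m=L_{\max}$. We assume that $X$ is nonempty and, by symmetry, that $N_1\ge N_2$. Then the two largest $N_j$ are comparable, $N_1\sim N$, and $L_{\max}\sim\max(H,L_{\rm med})$.

**Theorem 1.** *We have $\|X\|^2\lesssim L_{\min}B$, with $B$ as in the table. If $Z=\mathbb Z$, replace $B$ by $1+B$. The reverse inequality holds after $C_0$ is increased by a bounded factor.*

| Row | Equation | Regime | $B$ |
|---|---|---|---|
| 1 | KdV | $n\ll N$ | $\min(n,K/(NN_m))$ |
| 2 | KdV | $n\sim N$ | $(K/N)^{1/2}$ |
| 3 | Schrödinger | $H\sim N^2$, except row 4 | $n^{d-1}\min(n,K/N)$ |
| 4 | Schrödinger | $H\sim N^2$, $d=1$, $n\sim N$, $h_k=h_l$ | $K^{1/2}$ |
| 5 | Schrödinger | $H\ll N^2$, $d=1$ | $\min(n,K/N_m)$ |
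| 6 | Schrödinger | $H\ll N^2$, $d\ge2$, $m\ne2$ | $n^{d-3}N^{-1}K\min(H,n^2)$ |
| 7 | Schrödinger | $H\ll N^2$, $d\ge2$, $m=2$ | $n^{d-3}N^{-1}H\min(K,n^2)$ |
| 8 | Wave | $N_3\ll N$ | $n^{d-1}\min(n,K)$ |
| 9 | Wave | $N_3\sim N$ | $n^{d-1}(H/n)^{(d-3)/2}\min(H,KN/N_m)$ |

**Theorem 2.** *Let $d\ge2$, $N\ge n>0$ and $0<\theta\lesssim1$. Then*
$$
\big\|\{\xi\in\Gamma(\mathbb R^d):|\xi_1|\sim N,\ |\xi_2|\sim n,\ |\angle(\xi_1,\xi_2)-\tfrac\pi2|\lesssim\theta\}\big\|^2
\lesssim n^d\,\theta\min(1,N\theta/n).
$$

### Relation to Tao's statements

The main result of [T] is the list of block estimates in its Propositions 6.1, 9.1, 11.1 and 11.2. The applications there are deduced from that list by dyadic summation, which we do not repeat. Theorem 1 contains the whole list.

- **Proposition 6.1.** Here $H\sim nN^2$. Row 2 is the $(++)$ coherent bound, and row 1 with $N_m\ll N$ is the $(+-)$ coherent bound. Row 1 with $N_m\sim N$, and both rows when $K\sim H$, give the generic bound $B\sim K/N^2$.
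- **Proposition 9.1.** Its three bounds are row 8, row 9 with $m\ne2$, and row 9 with $m=2$.
- **Proposition 11.1.** This is rows 3 and 4. Rows 3–5 also give the one-dimensional $(++-)$ bounds stated after it.
- **Proposition 11.2.** Row 3 with $n\ll N$ is the $(++)$ bound. Row 7 with $H\gg L_{\rm med},n^2$ is the $(+-)$ bound. In all remaining cases, rows 3, 6 and 7 reduce to the expression in row 6. This is the third bound of the proposition, with $\varepsilon=0$.

Theorem 2 is Proposition 10.1 of [T] with $\varepsilon=0$. For $d\ge3$, this is the conjecture at the end of Section 10 of that paper.

### Previous proofs

The KdV and nonresonant cases follow from Cauchy–Schwarz and a measure computation [KPV, T]. The difficulty lies in rows 6, 7 and 9.

For row 9, Tao uses angular decompositions, Schur's test and a transversality lemma, in three separate cases. Related cone estimates are in Foschi–Klainerman [FK] and in Selberg [S], who also uses angular sectors.

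For rows 6 and 7, Tao first proves the planar case of Theorem 2 by sectors, following Colliander–Delort–Kenig–Staffilani [CDKS]. He reaches higher dimensions by separating coarse and fine scales and inducting on scales, which loses an $\varepsilon$. A second coarse/fine decomposition then gives the space-time estimate.

A later approach to resonant interactions is the nonlinear Loomis–Whitney inequality [BCW, BHT, BB, BH]. Koch and Steinerberger [KS] proved a version of it without induction on scales. Combined with angular decompositions, this approach gives loss-free estimates for closely related Schrödinger interactions [HK, HKO]. It may well offer another route to $\varepsilon=0$, but I know of no such derivation for the full range of parameters.

### What is new

The new step is Lemma 5, which reduces rows 6, 7, 9 and Theorem 2 to dimension one. Each of these rows then needs only the area of a subset of the sphere and one derivative. The proof uses no sectors, no induction, no rescaling, and none of the results cited above.

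The idea is modelled on the method of rotations of Calderón and Zygmund [CZ]. The coordinates are familiar from Carleman's representation of the Boltzmann collision operator, and the Cauchy–Schwarz step is that of the classical Loomis–Whitney inequality. Lemmas 3 and 4 and the arguments for the remaining rows are standard (compare [T]), and are proved here for completeness.

Sections 2 and 3 prove all the upper bounds. Section 4, which is independent of them, proves the lower bounds.

## 2. Three lemmas

**Lemma 3 (cubes).** *To bound the norm of a block, we may assume that each $\xi_j$ is confined to one cube of side $n$.*

*Proof.* Tile $Z$ by such cubes. The smallest frequency meets $O(1)$ of them. Each cube for one of the other two frequencies interacts with $O(1)$ cubes for the remaining one, and conversely. Sum over the cubes by Cauchy–Schwarz. ∎

In proving the upper bounds, we include this restriction in the definition of $E$.

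**Lemma 4 (fibres).** *Let the $h_j$ be arbitrary. Suppose that $|h|\lesssim H$ on a set $E$, and that $X\subset\{\xi\in E,\ |\lambda_j|\lesssim L_j\}$. Then*
$$
\|X\|^2\lesssim L_{\min}\sup\big|\{\xi_k:\xi\in E,\ h(\xi)\in I\}\big|,
$$
*where the supremum is over fixed values of $\xi_m$ and intervals $I$ of length $K$.*

*Proof.* By Cauchy–Schwarz,
$$
\int_Xf_1f_2f_3\le\Big(\int_Xf_m^2\Big)^{1/2}\|f_k\|_2\|f_l\|_2. \tag{2}
$$
Fix $(\xi_m,\tau_m)$. By (1), $h=-\lambda_m+O(L_{\rm med})$. Also $|h|\lesssim H$, so $h$ lies in $O(1)$ intervals of length $K$. For each $\xi_k$, the remaining time variable ranges over a set of length $O(L_{\min})$. ∎

We call the sets in Lemma 4 *fibres*.

Now let $d\ge2$ and $X\subset\Gamma(\mathbb R^d\times T)$, where $T=\mathbb R$ or $T=\{0\}$. Let $\{p,q,r\}=\{1,2,3\}$. Use the coordinates
$$
\xi_p=t_p\omega,\qquad \xi_q=t_q\omega+y,\qquad \xi_r=t_r\omega-y, \tag{3}
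$$
where $\omega\in S^{d-1}$, $y\perp\omega$, $t_p>0$ and $t_1+t_2+t_3=0$. Fixing $\omega$ and $y$ gives a *slice* $X_{\omega,y}\subset\Gamma(\mathbb R\times T)$. Let $\sigma$ be surface measure on $S^{d-1}$.

**Lemma 5 (rotations).** *Suppose that $|\xi_p|\le R$ and $\omega\in\Omega(\xi_q)$ on $X$, where $\Omega(\eta)\subset S^{d-1}$ is a measurable family of sets with $R^{d-1}\sigma(\Omega(\eta))\le A$ for all $\eta$. Then*
$$
\|X\|^2\le A\,\sup_{\omega,y}\|X_{\omega,y}\|^2 .
$$

*Proof.* We have $d\xi_p\,d\xi_q=t_p^{d-1}dt_p\,dt_q\,dy\,d\sigma(\omega)$. Let $F_p(\omega)$, $F_q(\omega,y)$ and $F_r(\omega,y)$ be the $L^2(dt\,d\tau)$ norms of
$$
1_{0<t\le R}\,t^{d-1}f_p(t\omega,\tau),\qquad
1_{\omega\in\Omega(t\omega+y)}f_q(t\omega+y,\tau),\qquad
f_r(t\omega-y,\tau).
$$
With $M=\sup\|X_{\omega,y}\|$, estimating each slice gives
$$
\int_Xf_1f_2f_3\le M\iint F_pF_qF_r\,dy\,d\sigma
\le M\Big(\iint F_q^2\Big)^{1/2}\Big(\iint F_p^2F_r^2\Big)^{1/2}.
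$$
For each $\omega$, the variables $(t,y)$ are orthogonal coordinates on $\mathbb R^d$. Therefore
$$
\iint F_q^2=\int f_q(\eta,\tau)^2\,\sigma(\Omega(\eta))\,d\eta\,d\tau\le AR^{1-d}\|f_q\|_2^2
$$
and
$$
\iint F_p^2F_r^2=\|f_r\|_2^2\int F_p^2\,d\sigma\le R^{d-1}\|f_p\|_2^2\|f_r\|_2^2 .
$$
Multiplying these bounds proves the lemma. ∎

### Two consequences

Call a locally Lipschitz function $\phi:\mathbb R\to\mathbb R$ *unimodal* if it is monotone on each of two complementary half-lines. Quadratic polynomials, convex functions and monotone functions are examples. Integrating $|\phi'|$ on each half-line shows that, for any interval $I$,
$$
|\{t:\phi(t)\in I,\ |\phi'(t)|\ge\delta\}|\le2|I|/\delta. \tag{4}
$$

Consider a block with $Z=\mathbb R^d$. For fixed $\xi_m$, the gradient of $h$ as a function of $\xi_k$ is
$$
v=\nabla h_k(\xi_k)-\nabla h_l(\xi_l).
$$

**(I)** *Suppose that $|v|\gtrsim\delta$ on $E$, and that $h$ is unimodal on every line with $\xi_m$ fixed. Then*
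$$
\|X\|^2\lesssim L_{\min}\,n^{d-1}\min(n,K/\delta).
$$

To see this, split each fibre according to which coordinate of $v$ is largest in absolute value. Apply (4) in that coordinate, integrate over the other coordinates of the cube, and use Lemma 4.

**(II)** *Let $A$ be as in Lemma 5. Suppose that $|v\cdot\omega|\gtrsim\delta$ on $E$, and that $h$ is unimodal in $t_k$ for fixed $\omega,y,t_m$. Then*
$$
\|X\|^2\lesssim L_{\min}\,A\min(n,K/\delta).
$$

To see this, apply Lemma 4 to each slice, with the $h_j$ restricted to the three lines in (3). The derivative of $h$ in $t_k$ is $v\cdot\omega$. By (4) and the restriction to cubes, the fibres have length $O(\min(n,K/\delta))$. Now apply Lemma 5.

With no hypothesis on $v$ or on unimodality, the same arguments give the *trivial bounds* $L_{\min}n^d$ and $L_{\min}An$.

## 3. The upper bounds

### Proof of Theorem 2

Apply Lemma 5 with $T=\{0\}$, $p=2$ and $q=1$. Given $\xi_1$, the direction $\omega$ lies in an equatorial band of width $O(\theta)$, so $A\lesssim n^{d-1}\theta$. On each slice, $|t_1|\lesssim N\theta$ and $|t_2|\lesssim n$. Hence (2) with $m=3$ gives $\|X_{\omega,y}\|^2\lesssim\min(n,N\theta)$. Multiply the two bounds. ∎

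### KdV: rows 1 and 2

Put $x=\xi_k-\xi_l$. Then
$$
h=3\xi_1\xi_2\xi_3=\tfrac34\,\xi_m(\xi_m^2-x^2). \tag{5}
$$
On a fibre, $x^2$ therefore lies in an interval of length $O(K/N_m)$.

If $n\sim N$, this confines $x$ to two intervals of length $O((K/N)^{1/2})$. If $n\ll N$, then $|x|\sim N$, and the two intervals have length $O(\min(n,K/(NN_m)))$. An interval of length $b$ contains at most $1+b$ integers, so Lemma 4 gives both rows on $\mathbb R$ and on $\mathbb Z$.

### Schrödinger: rows 3–5

Here $h$ is a polynomial of degree at most two on every line, so it is always unimodal. If $h_k=-h_l$, then $|v|=2|\xi_m|\sim N_m$. If $h_k=h_l$, then with $x=\xi_k-\xi_l$,
$$
h=h_m(\xi_m)+\tfrac12|\xi_m|^2+\tfrac12|x|^2,\qquad |v|=2|x|. \tag{6}
$$
For the signs $(+++)$ we always have $H\sim N^2$. For the signs $(++-)$ we have $h=-2\xi_1\cdot\xi_2$, so $H\lesssim N_1N_2$.

*Rows 3 and 4.* If $h_k=-h_l$, then $m\in\{1,2\}$, and $H\sim N^2$ forces $N_m\sim N$. If $h_k=h_l$ and $n\ll N$, then $|x|\sim N$. In both cases (I) applies with $\delta=N$.

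It remains to treat $h_k=h_l$ with $n\sim N$. By (6), on a fibre $|x|^2$ lies in an interval $J\subset[0,CN^2]$ of length $O(K)$. The fibre thus has measure $\lesssim\int_Ju^{d/2-1}du$. This is $O(N^{d-2}K)$ if $d\ge2$, and $O(K^{1/2})$ if $d=1$. Apply Lemma 4.

*Row 5.* Here $N_1N_2\sim H\ll N^2$, so $N_2\ll N_1\sim N_3$. Hence $|v|\sim N_m$ for every $m$, and (I) applies.

### Schrödinger: rows 6 and 7

The signs are $(++-)$. Since $|\xi_3|^2=|\xi_1|^2+|\xi_2|^2-h$ and $H\ll N^2$, we have $N_3\sim N$ and $N_2\sim n$. Choose
$$
p=2\ \text{ if }m=2,\qquad p=1\ \text{ otherwise}, \tag{7}
$$
and let $q=3-p$. In the coordinates (3), $h=-2t_1t_2$.

*The derivative.* If $m=p$, then $|v\cdot\omega|=2t_p\sim N_p$. If $m=3$, then $t_1\sim N$ and $|t_2|\sim H/N\ll N$, so $|v\cdot\omega|=2|t_1-t_2|\sim N_p$ again.

*The area.* Since $\xi_p$ lies in a cube of side $n$, its direction $\omega$ lies in a cap of radius $a\sim n/N_p$. Given $\xi_q$, it also lies in an equatorial band of width $b\sim H/(N_pN_q)$. The intersection has measure $O(a^{d-2}\min(a,b))$. Indeed, a band with $b\ll1$ is uniformly bi-Lipschitz to $S^{d-2}\times[-b,b]$, and for $b\gtrsim1$ the cap alone gives the bound. Thus $A\lesssim n^{d-2}\min(n,H/N_q)$.

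By (II),
$$
\|X\|^2\lesssim L_{\min}\,n^{d-2}\min(n,H/N_q)\,\min(n,K/N_p).
$$
Since $K\le H\lesssim nN$, this is row 6 when $p=1$ and row 7 when $p=2$.

### Wave: rows 8 and 9

Write $\rho_j=|\xi_j|$, so that $0\le h=\rho_1+\rho_2-\rho_3\le2\rho_2$. If $m=3$, then $h$ is convex on every line with $\xi_m$ fixed. If $m\ne3$, then $\tau_m\ge0$ and (1) give
$$
h\le\rho_m+O(L_{\rm med})\quad\text{on }X. \tag{8}
$$

*Row 8.* Here $n=N_3$ and $N_1\sim N_2\sim H\sim N$. If $L_{\rm med}\gtrsim n$, the trivial bound $L_{\min}n^d$ suffices. Otherwise (8) forces $m=3$, because $h-\rho_1\sim h-\rho_2\sim N$. The vectors $\xi_1,\xi_2$ are nearly opposite, so $|v|=|\xi_1/\rho_1-\xi_2/\rho_2|\sim1$. Apply (I).

*Row 9.* Here $N_2\sim n$. Put $\theta=(H/n)^{1/2}\lesssim1$. The angle $\alpha$ between $\xi_1$ and $\xi_2$ satisfies
$$
1-\cos\alpha=\frac{h\,(\rho_1+\rho_2+\rho_3)}{2\rho_1\rho_2}\sim\theta^2. \tag{9}
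$$
Choose $p$ by (7), and let $q=3$.

*The area.* We have $|\xi_p\wedge\xi_3|=|\xi_1\wedge\xi_2|\lesssim nN\theta$. So $\omega$ lies within $O(n\theta/N_p)$ of $\pm\xi_3/\rho_3$, and $A\lesssim(n\theta)^{d-1}$.

If $L_{\rm med}\gtrsim n$, then $K\sim H$, and the trivial bound $L_{\min}An$ is row 9. Assume from now on that $L_{\rm med}\ll n$.

*The derivative.* If $m=3$, then $|v\cdot\omega|=1-\cos\alpha\sim\theta^2$.

If $m=p$, label the other indices $k=3-p$ and $l=3$. By (8), we may add the condition $h\le\frac32\rho_p$ to $E$ without changing $X$. On a slice,
$$
h=t_p+g(t_k)-g(t_k+t_p),\qquad g(t)=(t^2+|y|^2)^{1/2}.
$$
This is monotone in $t_k$, because $g$ is convex. Since $v=\xi_k/\rho_k+\xi_3/\rho_3$, the cosine rule gives
$$
\begin{aligned}
2\rho_1\rho_2\rho_3\,(v\cdot\omega)
&=\rho_3(\rho_3^2-\rho_k^2-\rho_p^2)+\rho_k(\rho_k^2-\rho_3^2-\rho_p^2)\\
&=-(\rho_k+\rho_3)\,h\,(2\rho_p-h).
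\end{aligned}
$$
Hence $|v\cdot\omega|\sim\theta^2N_p/N$.

In both cases (II) applies with $\delta=\theta^2N_m/N$. It gives
$$
\|X\|^2\lesssim L_{\min}(n\theta)^{d-1}\min\Big(n,\frac{KN}{\theta^2N_m}\Big)
=L_{\min}\,n^{d-1}\theta^{d-3}\min\Big(H,\frac{KN}{N_m}\Big).
$$
This completes the proof of the upper bounds. ∎

## 4. The lower bounds

The examples are adapted from those indicated in [T], and one computation verifies them all. We now allow $C_0$ to increase, and $c>0$ denotes a small fixed constant.

Let $\xi^0\in\Gamma(Z)$, and let $V\subset Z$ be a box centred at $0$. Suppose that
$$
U\subset\{\xi\in\Gamma(Z):\xi_1\in\xi_1^0+V,\ \xi_2\in\xi_2^0+V\},\qquad |U|\gtrsim\gamma|V|^2. \tag{10}
$$
Suppose also that $U\subset E$, that $h$ has constant sign $\kappa$ on $U$, and that $h$ varies by $O(\Delta)$ on $U$ when $\xi_m$ is fixed. Set
$$
Y=\{(\xi,\tau):\xi\in U,\ \kappa\lambda_j\in[cL_j,2cL_j]\text{ for }j=k,l\}.
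$$
By (1), $|\lambda_m|\sim H+L_{\rm med}\sim L_m$ on $Y$. Thus $Y\subset X$, apart from the wave sign condition, which we check at the end.

We have $|Y|\sim|U|L_kL_l$. The three projections of $Y$ have measures $O(|V|L_k)$, $O(|V|L_l)$ and $O(|V|(\Delta+L_{\rm med}))$. Testing on their indicator functions gives
$$
\|X\|^2\gtrsim L_{\min}\,\gamma^2|V|\min(1,L_{\rm med}/\Delta). \tag{11}
$$
Except in rows 6 and 7, we take $U$ to be the whole set in (10), so $\gamma=1$.

**Rows 1, 3, 5, 8.** Here $B=n^{d-1}\min(n,K/\delta)$, with $\delta=NN_m,\ N,\ N_m,\ 1$ respectively. Take any $\xi^0\in E$ and $V=[-cn,cn]^d\cap Z$. Then $h$ keeps its sign and size on $U$: in rows 1 and 5 it is a product of frequencies, and in rows 3 and 8 it changes by $O(cH)$. Since $|v|\lesssim\delta$ on the convex hull of $U$, we may take $\Delta=n\delta$, and (11) gives the claim.

**Rows 2 and 4.** Take $\xi_k^0=\xi_l^0$ of size $\sim N$, and $V=[-cB,cB]\cap Z$. Since $B\lesssim N$, the function $h$ keeps its sign and size on $U$. By (5) and (6) we may take $\Delta=K$, and (11) gives the claim.

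When $Z=\mathbb Z$, the additional term $1$ in rows 1 and 2 comes from $V=\{0\}$ and $\Delta=0$.

**Rows 6 and 7.** Take $\xi_1^0=Ne_1$, $\xi_2^0=ne_2$ and
$$
V=[-w,w]\times[-c^2n,c^2n]^{d-1},\qquad w=c(H+n^2)/N\lesssim cn.
$$
Define $U$ by the further condition $c^2H\le\xi_1\cdot\xi_2\le2c^2H$. Write $\xi_j=(a_j,b_j)\in\mathbb R\times\mathbb R^{d-1}$. Then $a_1\sim N$ and $|b_1\cdot b_2|\lesssim c^2n^2$. For fixed $\xi_1$ and $b_2$, the condition therefore selects an interval of $a_2$ inside $[-w,w]$, of length $c^2H/a_1$. So we may take $\gamma=H/(H+n^2)$, and
$$
\gamma^2|V|\sim n^{d-3}N^{-1}H\min(H,n^2).
$$
We may always take $\Delta=H$, which gives row 6. If $m=2$, then $h=-2\xi_1\cdot\xi_2$ varies by $O(n^2)$ for fixed $\xi_2$. So $\Delta=\min(H,n^2)$ is allowed, which gives row 7.

With $H=nN\theta$, the same set satisfies $\|U\|^2\gtrsim\gamma^2|V|$. This shows that Theorem 2 is sharp as well.

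**Row 9.** Take $\xi_1^0=Ne_1$, $\xi_2^0=ne_1+cn\theta e_2$ and
$$
V=[-c^2n,c^2n]\times[-c^2n\theta,c^2n\theta]^{d-1}.
$$
By (9), $h\sim c^2H$ on $U$, with constants independent of $c$. If $m\ne2$, take $\Delta=H$. If $m=2$, take $\Delta=nH/N$, which is allowed because
$$
\rho_3-\rho_1=\xi_2\cdot e_1+O(n^2\theta^2/N).
$$
In both cases (11) gives row 9.

**The wave sign condition.** The computation of (11) needs only $L_m\sim L_{\max}$. If several indices satisfy this, then $K\sim H$, and up to constants $B$ does not depend on which we choose.

If $L_3\sim L_{\max}$, choose $m=3$. Then $\lambda_1,\lambda_2>0$ on $Y$, so $\tau_1,\tau_2>0$.

Now suppose $L_3\ll L_{\max}$. On the original nonempty block,
$$
0\le\tau_1,\tau_2\le|\tau_3|\lesssim N_3+L_3, \tag{12}
$$
and hence $L_{\max}\lesssim N$.

In row 9, choose $m=1$ if $L_1\sim L_{\max}$. Otherwise $m=2$ and $L_{\max}\sim H\lesssim n$. In either case $L_{\max}\lesssim N_m$, so $\tau_m=\rho_m-h-\lambda_k-\lambda_l>0$ on $Y$ when $c$ is small. The other of $\tau_1,\tau_2$ is positive as before.

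In row 8, (12) forces $L_1\sim L_2\sim N$ and $D:=n+L_3\ll N$. Keep the same $U$, and replace $Y$ by
$$
\{(\xi,\tau):\xi\in U,\ -\lambda_3\in[L_3,2L_3],\ \tau_1,\tau_2\ge0\}\subset X.
$$
This set has measure $\sim n^{2d}L_3D$, and its projections have measures $O(n^dD)$, $O(n^dD)$ and $O(n^dL_3)$. Hence $\|X\|^2\gtrsim L_3n^d\sim L_{\min}B$. This completes the proof of Theorem 1. ∎

## References

[BB] J. Bennett, N. Bez, *Some nonlinear Brascamp–Lieb inequalities and applications to harmonic analysis*, arXiv:0906.2064.

[BCW] J. Bennett, A. Carbery, J. Wright, *A non-linear generalisation of the Loomis–Whitney inequality and applications*, Math. Res. Lett. 12 (2005).

[BH] I. Bejenaru, S. Herr, *Convolutions of singular measures and applications to the Zakharov system*, arXiv:1009.3250.

[BHT] I. Bejenaru, S. Herr, D. Tataru, *A convolution estimate for two-dimensional hypersurfaces*, arXiv:0809.5091.

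[CDKS] J. Colliander, J.-M. Delort, C. Kenig, G. Staffilani, *Bilinear estimates and applications to 2D NLS*, Trans. Amer. Math. Soc. 353 (2001).

[CZ] A. P. Calderón, A. Zygmund, *On singular integrals*, Amer. J. Math. 78 (1956).

[FK] D. Foschi, S. Klainerman, *Bilinear space-time estimates for homogeneous wave equations*, Ann. Sci. École Norm. Sup. 33 (2000).

[HK] H. Hirayama, S. Kinoshita, *Sharp bilinear estimates and its application to a system of quadratic derivative nonlinear Schrödinger equations*, arXiv:1802.06563.

[HKO] H. Hirayama, S. Kinoshita, M. Okamoto, *Well-posedness for a system of quadratic derivative nonlinear Schrödinger equations in almost critical spaces*, arXiv:2009.13072.

[KPV] C. Kenig, G. Ponce, L. Vega, *A bilinear estimate with applications to the KdV equation*, J. Amer. Math. Soc. 9 (1996).

[KS] H. Koch, S. Steinerberger, *Convolution estimates for singular measures and some global nonlinear Brascamp–Lieb inequalities*, arXiv:1404.4536.

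[S] S. Selberg, *Bilinear Fourier restriction estimates related to the 2d wave equation*, arXiv:1003.5978.

[T] T. Tao, *Multilinear weighted convolution of $L^2$ functions, and applications to non-linear dispersive equations*, Amer. J. Math. 123 (2001), 839–908; arXiv:math/0005001.
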